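\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\leg}{\mathrm{legs}}
\newcommand{\runs}{\mathrm{runs}}
\newcommand{\room}{\mathrm{room}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\spn}{\mathrm{sp}}

\title{A PTAS for Deadline TSP in Doubling Metrics\\ of Quasi-Polynomial Aspect Ratio, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In deadline TSP one seeks a walk from a given start that reaches as many vertices as possible by their deadlines. For metrics of doubling dimension $\kappa$ with integer distances at most $\Delta$, Ren and Salavatipour gave a $(1+\eps)$-approximation with running time $n^{O((\log\Delta/\eps)^{2\kappa+2})}$. For fixed $\eps$ and $\kappa$ we reduce the running time to
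\[
n^{O(1)}\cdot 2^{O((\log\log\Delta)^3)}.
\]
This is polynomial whenever the earlier bound is quasi-polynomial, and it stays polynomial up to $\Delta=2^{2^{(\log n)^{1/3}}}$. The algorithm is randomized and violates no deadline. It also accepts rational distances, deadlines and vertex prizes, with $\Delta$ the aspect ratio and the input length $N$ in place of $n$. For arbitrary aspect ratio, where the earlier bound can be exponential, we obtain an approximation scheme with running time $N^{O(\log N)}$.
\end{abstract}

\section{Introduction}

An instance of \emph{deadline TSP} consists of an $n$-point metric $(V,d)$, a start vertex $s$, and a deadline $D(v)\ge0$ for every vertex. A walk leaves $s$ at time zero and moves at unit speed. It \emph{serves} $v$ if it reaches $v$ by time $D(v)$. We allow a prize $w(v)\ge0$ at each vertex and ask for a walk that serves the largest total prize, denoted by $\opt$. Unit prizes give the usual problem. Equal deadlines give rooted \emph{orienteering}.

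For general metrics, Bansal et al.~\cite{BBCM} gave an $O(\log n)$-approximation. Friggstad and Swamy~\cite{FS} obtained a constant factor in time $n^{O(\log n\Delta)}$ for integer distances at most $\Delta$. The first approximation scheme is due to Ren and Salavatipour~\cite{RS}. It applies to metrics of doubling dimension $\kappa$ with integer distances and deadlines, and takes time $n^{O((\log\Delta/\eps)^{2\kappa+2})}$. Thus it is a QPTAS when $\Delta$ is quasi-polynomial in $n$. For rational distances their algorithm may exceed the deadlines by a factor $1+\eps$.

Both \cite{FS} and \cite{RS} divide an optimum walk into about $\log\Delta$ parts of geometrically increasing excess and guess all the division points together. The parts cannot be treated one at a time, because parts that are far apart in time may compete for the same vertices. Nor can the distances simply be rounded, since an arbitrarily small delay can make most vertices late.

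\subsection{Our Results and Techniques}

Let $N$ be the length of the input in bits. Let $\Delta$ be the aspect ratio, that is, the largest distance divided by the smallest positive distance. In running times we read $\Delta$ as $\max\{\Delta,4\}$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and $\kappa$. There is a randomized algorithm for deadline TSP in metrics of doubling dimension $\kappa$, with rational distances, deadlines and prizes, that with probability at least $3/4$ finds a walk serving prize at least $(1-\eps)\opt$. Its running time is
\[
\min\left\{N^{O(1)}\cdot2^{O((\log\log\Delta)^3)},\ N^{O(\log N)}\right\}.
\]
\end{theorem}

In the setting of~\cite{RS} we may take $N=O(n^2\log (n\Delta))$, which gives the following.

\begin{corollary}
With unit prizes, integer deadlines and integer distances at most $\Delta$, deadline TSP in doubling metrics has a randomized $(1+\eps)$-approximation with running time $n^{O(1)}2^{O((\log\log\Delta)^3)}$. This is a PTAS whenever $\log\log\Delta=O((\log n)^{1/3})$.
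\end{corollary}

The hidden constants depend on $\eps$ and $\kappa$. We do not obtain polynomial time for every aspect ratio, and we leave that question open.

The algorithm is a dynamic program over a hierarchical decomposition. Its analysis has three main ingredients.

First, we decompose \emph{by deadline as well as by location}. If the walk has already made short loops through an area, a much later part of the walk can afford to repeat those loops. After this change, a deadline threshold tells which visit serves which vertex of the area. As a result, only $O(\log\log (N\Delta))$ visits compete inside any cluster.

Second, we reorder the dense parts of the walk and choose the clusters so that each cluster is entered only $O(\log\log (N\Delta))$ times.

Third, we describe all these visits with few bits. Writing them down exactly already gives time $N^{O(\log N)}$. To do better we distinguish two cases. If a visit happens soon after the earliest possible time, we round it geometrically, with a precision that depends on its slack. The numbers of bits needed for such visits form a convergent series with sum about $\log N$. If a visit happens much later, we show that the prize still available near it is not much larger than what an optimum collects. We can then describe the visit through a small random sample of vertices.

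Section~\ref{sec:prel} contains preliminaries. Section~\ref{sec:slack} modifies an optimum walk, and Section~\ref{sec:structure} proves the structural theorem. Section~\ref{sec:dp} gives the dynamic program and proves Theorem~\ref{thm:main}.

\subsection{Related Works}

The closest work is~\cite{RS}. From it and from~\cite{FS} we take the idea of working with geometric scales of excess and shortcutting a little of the walk to pay for later delays. Excess was introduced by Blum et al.~\cite{Blum}, and our knots are a variant of their division of a path into monotone and non-monotone segments. Approximating a path by a few legs is due to Chen and Har-Peled~\cite{CH}, who gave a PTAS for Euclidean orienteering. Letting a later tour repeat earlier ones is a familiar device for minimum latency; see Sitters~\cite{Sitters}.

Portals and patching come from Arora~\cite{Arora}, and Talwar~\cite{Talwar} combined them with random ball carving in doubling metrics. The PTAS for TSP of Bartal, Gottlieb and Krauthgamer~\cite{BGK} separates dense from sparse areas and lets the dynamic program choose among several random radii. We use both ideas. Giving special treatment to objects that are cut at too high a level appears in Cohen-Addad, Feldmann and Saulpic~\cite{CFS}.

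Farbstein and Levin~\cite{FL} gave a bicriteria scheme for deadline TSP on trees. Zhao and Xiao~\cite{ZX} recently gave an $O(\sqrt{\log n/\log\log n})$-approximation for time windows in general metrics. They also use a shifted grid to obtain short descriptions, and they round service times at a constant-factor loss. Our Lemma~\ref{lem:anchor} plays a similar role for deadlines, with loss $\eps$.

\section{Preliminaries}\label{sec:prel}

We assume $\eps=1/\mu$ for an integer $\mu\ge10$. Hidden constants may depend on $\eps$ and $\kappa$, except that the constant in a prize loss of $O(\eps)$ is absolute. Small instances are solved by exhaustive search, so we assume $N$ is sufficiently large. Logarithms are to base two. Scale the smallest positive distance to $1$, and put
\[
L=\lceil\log N\rceil,\qquad \lambda=\lceil\log(N\Delta)\rceil,\qquad\text{so that } L\le\lambda=O(N).
\]
We may assume $D(s)=0$ and $D(v)\le n\Delta$. Set the prize of every vertex with $D(v)<d(s,v)$ to zero. The largest prize is now at most $\opt$. Scaling it to $\mu n$ and rounding all prizes down loses at most $\eps\,\opt$, so we assume the prizes are integers in $[0,\mu n]$.

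We write $B(v,x)$ for a closed ball and $\Delta_X$ for the diameter of a set $X$. The doubling dimension is used only through the standard packing bound: if $y\le x$, a set of diameter at most $x$ whose points are pairwise at least $y$ apart has $(2x/y)^{O(\kappa)}$ points. An \emph{$x$-net} is a maximal set of points at pairwise distances greater than $x$. Fix a $2^i$-net $\calN_i$ for each $-1\le i\le\lambda$. Note that $\calN_{-1}=V$.

A \emph{path} $P$ is a sequence of distinct vertices, and $\|P\|$ is its length. An \emph{interval} $P_{uv}$ is the contiguous part from $u$ to $v$. A \emph{route} is a path from $s$ that serves all its vertices. On a route we define the \emph{time} and the \emph{slack} of a vertex by
\[
t(v)=\|P_{sv}\|,\qquad \rho(v)=\min\{D(u)-t(u): u\text{ is at or after }v\}.
\]
Both are nondecreasing along the route. A \emph{subroute} is obtained by deleting vertices other than $s$. The time that the remaining vertices gain is nonnegative and nondecreasing along the route.

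The \emph{excess} of a walk $P$ from $u$ to $v$ is $\calE(P)=\|P\|-d(u,v)$. By the triangle inequality, passing to a subsequence does not increase the excess, and the excesses of edge-disjoint intervals sum to at most $\calE(P)$.

When we partition the vertices of a path into intervals we call the intervals \emph{legs}. Let $\leg(P,\theta)$ be the least number of legs of excess at most $\theta$ that partition $P$. The \emph{greedy $\theta$-partition} makes each successive leg as long as possible. It attains this minimum for every prefix of $P$. Each greedy leg but the last has excess greater than $\theta$ once it is \emph{extended} by the next vertex. Hence \emph{bypassing} such a leg, by which we mean deleting all its vertices except the first, gains more than $\theta$ for all later vertices.

We will also use the following fact. An inclusion-minimal family of intervals with a given union of edges splits into two families of edge-disjoint intervals.

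\begin{lemma}\label{lem:knots}
Every path $P$ can be partitioned into intervals, called its \emph{knots}, of total length at most $4\calE(P)$, so that $\|P_{uv}\|\le2d(u,v)$ whenever $u$ and $v$ lie in different knots.
\end{lemma}
\begin{proof}
Take the union of the edges of all intervals with $\|P_{uv}\|>2d(u,v)$. The knots are its components, including isolated vertices. Each of these intervals is shorter than twice its excess, and two edge-disjoint families of them cover the union.
\end{proof}

The next lemma creates slack at many scales at once.

\begin{lemma}\label{lem:bypass}
Let $0<\eta<1$. Suppose we are given $m$ families, each consisting of $q$ edge-disjoint nontrivial intervals of a route, where $q\ge40\eta^{-2}\log(2mq)$. There is a random subroute with the following properties.
\begin{enumerate}
\item Each vertex is deleted with probability at most $\eta$, and only if it lies strictly between two ends of given intervals.
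\item Each family has, with probability at least $1-\eta$, a member $I$ such that all remaining vertices from the end of $I$ onwards gain at least $\calE(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the ends of the intervals $0,\dots,M-1$ in order, where $M\le2mq$. For $0\le j\le\lceil\log M\rceil$ and integers $a\ge0$, call $[a2^j,(a+2)2^j]$, truncated at $M-1$, a standard interval. Assign each given interval $[x,y]$ with $2^{j-1}<y-x\le2^j$ to a standard interval with this $j$ that contains it. At most four members of one family are assigned to the same standard interval.

Delete the interior of each standard interval independently with probability $p=\eta/(2\log M+4)$. A vertex is interior to at most $2\log M+4$ standard intervals, which gives the first claim. The second claim fails with probability at most $(1-p)^{q/4}\le\eta$.
\end{proof}

An \emph{anchor} is a number $D(u)-\|J\|$, where $u\in V$ and $J$ is a path with at most $2\mu$ vertices. An anchor can be specified with $O(L)$ bits. A route is \emph{anchored} if every $t(v)$ is within $(2\mu+3)\rho(v)$ of an anchor.

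\begin{lemma}\label{lem:anchor}
Every route $P$ has a subroute of prize at least $(1-\eps)w(P)$ all of whose subroutes are anchored.
\end{lemma}
\begin{proof}
For $v\in P$, let $\theta(v)$ be the least $\theta$ for which some $u$ at or after $v$ has $D(u)-t(u)\le\theta$ and $\leg(P_{vu},\theta)\le\mu$. Taking $J$ through the ends of these legs shows that $t(v)$ is within $(\mu+1)\theta(v)$ of an anchor.

If $\theta(v)>0$, take the greedy $\theta(v)/2$-partition of the suffix starting at $v$. Let $I_v$ be the union of its first $\mu$ legs, or the whole suffix if there are fewer. By minimality of $\theta(v)$, every $u\in I_v$ has $D(u)-t(u)>\theta(v)/2$. Scan the intervals $I_v$ by decreasing $\theta(v)$, and select each one that is disjoint from those already selected. In every selected interval that does not reach the end of $P$, bypass the leg of least prize. This loses at most $\eps w(P)$.

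Each $I_v$ meets a selected $I_{v'}$ with $\theta(v')\ge\theta(v)$. Every vertex from $v$ onwards lies in $I_v\cup I_{v'}$ or after $I_{v'}$. So in any subroute of the result that contains $v$ we have $\rho(v)\ge\theta(v)/2$. The time gained by $v$ is also at most $\rho(v)$, because all later vertices gain at least as much. The lemma follows.
\end{proof}

Let $\room(v)=D(v)-d(s,v)$. The last lemma of this section will allow us to sample.

\begin{lemma}\label{lem:near}
Let $P$ be a route. Let $U$ be the set of all $u\in V$ for which some $v\in P$ has $D(u)\ge D(v)$ and $d(u,v)\le16\,\room(v)/N^2$. Then $w(U)=O(\lambda)\opt$.
\end{lemma}
\begin{proof}
We have $w(P)\le\opt$. For each $u\in U\setminus P$ fix such a vertex $v$. Then $1\le\room(v)\le n\Delta$. Group the pairs $(u,v)$ by $j=\lfloor\log\room(v)\rfloor$ and by $\lfloor(t(v)-d(s,v))/2^{j-2}\rfloor\in\{0,\dots,7\}$. There are $O(\lambda)$ groups.

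For one group, go directly from $s$ to its first vertex $v$ and then follow $P$. This reaches every $v$ of the group by time $d(s,v)+2^{j-2}$. Round trips to all the vertices $u$ of the group add at most $64n2^j/N^2\le2^{j-2}$. So each $u$ is reached by time $d(s,v)+2^{j-1}\le D(v)\le D(u)$, and the group has prize at most $\opt$.
\end{proof}

\section{A Near Optimum Route with Slack}\label{sec:slack}

\textbf{Overview:} Fix an optimum route $P^*$ with times $t^*$. We first divide it into phases of geometrically increasing slack. We then move some vertices to later phases, so that competing phases can be separated by deadlines. Finally we identify short intervals that can be reordered without making any vertex late. These steps belong to the analysis only.

We use the following parameters. Let $\Gamma=\lambda^\mu$, and let $S=2^k$ be the least power of two with $k\ge0$ and $\Gamma^S\ge N^2$. Then $S\log\Gamma=O(L)$. For a shift $\xi\in[0,S]$ chosen below, the \emph{scales} are
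\[
\sigma_c=\Gamma^{c-\xi}\qquad(c=0,1,2,\dots).
\]
Thus $N^{-O(1)}\le\sigma_0\le1$. Let $c_{\max}=O(\lambda)$ be the least $c$ with $\sigma_c\ge\lambda n\Delta$. For $0\le\ell\le k$, let $G_\ell$ be the set of nonnegative multiples of $S/2^\ell$. For a large integer $C=C(\eps)$, put
\[
h_\ell=C(\ell+1)^5\quad(0\le\ell\le k),\qquad h=C\lceil\log\lambda\rceil.
\]

Our routes carry two labels, both nondecreasing along the route: a \emph{phase} $\phi(v)\in\{-1,0,\dots,c_{\max}-1\}$ and a \emph{regret} $r(v)\ge0$. The vertex $s$ has phase $-1$, and $r=0$ throughout phase $-1$. The labels define the prefixes
\[
\Phi_c=\{v:\phi(v)<c\},\qquad \Pi_c=\{v\in\Phi_c:r(v)\le\sigma_{c+2S}\}.
\]
Both grow with $c$.

\subsection{Phases}

\begin{lemma}\label{lem:phases}
There are a shift $\xi$ and a labelled subroute $P_1$ of $P^*$, of prize $(1-O(\eps))\opt$, such that:
\begin{enumerate}
\item[(a)] If $\phi(v)\ge0$, then $r(v)=t^*(v)-d(s,v)$ and $t(v)\le t^*(v)-\sigma_{\phi(v)}$.
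\item[(b)] $\leg(\Phi_c,\sigma_c/\lambda)\le h$ for all $c\ge0$, and $\leg(\Pi_c,\sigma_c/\lambda)\le h_\ell$ for all $c\in G_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r^*(v)=t^*(v)-d(s,v)=\calE(P^*_{sv})$. Let $g(v)$ be the least $\theta$ with $\leg(P^*_{sv},\theta)\le h$, and define $g_\ell(v)$ in the same way with $h_\ell$. Put
\[
\theta_\ell(v)=\max\{g_\ell(u): u\text{ is at or before }v,\ g_\ell(u)\ge r^*(u)\Gamma^{-3S}\}.
\]
The vertex $u=s$ always qualifies. All these functions are nondecreasing along $P^*$ and do not depend on $\xi$. A \emph{track} is one of the pairs $(\theta_\ell,G_\ell)$, $(g,G_k)$ and $(g_0,\{0\})$. Let $\phi(v)$ be the largest $c$ such that $c\in G$ and $\sigma_c<\theta(v)$ for some track $(\theta,G)$, or $-1$ if there is none. Put $r=0$ in phase $-1$ and $r=r^*$ elsewhere.

\emph{Obtaining (b).} Choose $\xi$ uniformly. Delete $v$ if $\sigma_c/\lambda<\theta(v)\le\sigma_c$ for some track $(\theta,G)$ and some $c\in G$. Since $\log_\Gamma\lambda=\eps$, this has probability at most $\sum_{\ell}\eps2^\ell/S+2\eps\le4\eps$. Every remaining $v$ satisfies $\theta(v)\le\sigma_c/\lambda$ whenever $c\in G$ and $c>\phi(v)$.

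Applying this to the last vertex of $\Phi_c$ and the track $(g,G_k)$ gives the first bound. For the second, let $v$ be the last vertex of $\Pi_c$. If $\phi(v)=-1$, use the track $(g_0,\{0\})$. Otherwise
\[
g_\ell(v)\le\max\{\theta_\ell(v),\,r^*(v)\Gamma^{-3S}\}\le\sigma_c/\lambda .
\]
Further deletions preserve (b).

\emph{Obtaining (a).} Consider the track $(\theta_\ell,G_\ell)$ and $c\in G_\ell$. Suppose the greedy $\sigma_c$-partition of the prefix $\{r^*\le\sigma_{c+4S}\}$ of $P^*$ has more than $h_\ell$ legs. Then form a family from its extended legs numbered $2,\dots,h_\ell$. They have excess greater than $\sigma_c$ and lie in $\{\sigma_c<r^*\le\sigma_{c+4S}\}$. For each integer $e\ge0$, apply Lemma~\ref{lem:bypass} with $\eta=\eps/(\ell+1)^2$ to the at most $2^\ell$ families with $eS\le c<(e+1)S$. Our choice of $h_\ell$ permits this. At most five of these applications can delete a given vertex.

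Now let $c$ be the largest member of $G_\ell$ with $\sigma_c<\theta_\ell(v)$. Some $u$ at or before $v$ has $\sigma_c<g_\ell(u)\le\sigma_{c+S}$ and $r^*(u)\le\sigma_{c+4S}$. So the family for $c$ exists and ends no later than $v$. With probability at least $1-\eta$, the vertex $v$ is deleted or gains $\sigma_c$.

For each of the other two tracks, form the families from the first $h$, respectively $h_0$, extended legs of those greedy $\sigma_c$-partitions of $P^*$ that have more legs than this. There are $O(\lambda)$ families, respectively at most one. Apply Lemma~\ref{lem:bypass} once with $\eta=\eps$, with the same conclusion.

Perform all these deletions, and then delete every vertex that still violates (a). Each vertex is deleted with probability $O(\eps)$, so some outcome has the required prize.
\end{proof}

\subsection{Separating phases by deadlines}

\begin{lemma}\label{lem:postpone}
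The vertices of $P_1$ can be reordered and relabelled to give a route $P_2$ with the following properties.
\begin{enumerate}
\item[(a)] $r(v)\le2\,\room(v)$ for all $v$, and $D(v)-t(v)\ge\sigma_{\phi(v)}/2$ if $\phi(v)\ge0$.
\item[(b)] The bounds of Lemma~\ref{lem:phases}(b) hold with $2\sigma_c/\lambda$ in place of $\sigma_c/\lambda$.
\item[(c)] There are families of balls $\emptyset=\calB_0\subseteq\dots\subseteq\calB_{c_{\max}}$, the last containing $V$, and graphs $F_c$ of total length at most $\sigma_c$. Each ball of $\calB_c$ has diameter at most $\sigma_c$, and its vertices in $\Phi_c$ lie in one component of $F_c$.
\end{enumerate}
For a nonempty set $X$ of vertices of $P_2$, let $c(X)\ge1$ be the least $c$ such that a ball of $\calB_c$ contains $X$.
\begin{enumerate}
\item[(d)] If $0\le c<c(X)$, then $X\cap\Phi_c$ is covered by at most $h$ disjoint intervals of $\Phi_c$, each of length at most $2\Delta_X$. If also $c\in G_\ell$, then at most $h_\ell$ of them cover $X\cap\Pi_c$.
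\item[(e)] If $c\ge c(X)$, then every deadline in $X\cap\Phi_c$ is smaller than every deadline in $X\setminus\Phi_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each vertex a nominal time $T(v)=t^*(v)$. Nominal times will remain nondecreasing along the route and will satisfy $T(v)\le D(v)$. We perform steps $c=1,\dots,c_{\max}$. Step $c$ inserts closed walks of total length at most $\sigma_c/4$ at vertices of phase $c$, and uses them to serve some vertices of $\Phi_c$.

\emph{Step $c$.} The earlier insertions have total length at most $\sigma_c/\lambda$. Put each moved vertex in the leg of the vertex at which its closed walk was inserted. This shows that (b) holds for $c$ at this point. From now on vertices are only removed from $\Phi_c$, so it continues to hold. The same reasoning covers $c=0$ and $c>c_{\max}$.

Take the greedy $2\sigma_c/\lambda$-partition of $\Phi_c$. For each nontrivial knot $K$ of each leg, add to $\calB_{c-1}$ the ball of radius $2\|K\|$ about the first vertex of $K$. If $c=c_{\max}$, also add $B(s,\Delta)$. The result is $\calB_c$. Its radii sum to $O(h\sigma_c/\lambda)$, and all its centers currently lie in $\Phi_c$.

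For every $B(z,\varrho)\in\calB_c$ and every leg meeting $B(z,2\varrho)$, consider the interval between the first and last vertices of the leg in $B(z,2\varrho)$. Put this interval into $F_c$, together with an edge from $z$ to its first vertex. The interval has length at most $4\varrho$ plus its excess. Within a leg, two edge-disjoint families cover the union of these intervals. Therefore $F_c$ has length $O(h^2\sigma_c/\lambda)$. This proves (c).

A \emph{class} is the union of the balls of $\calB_c$ whose centers lie in one component of $F_c$. If two balls meet, the center of the smaller lies in the double of the larger, so their centers are connected in $F_c$. Thus the classes are disjoint.

For each class containing a vertex of phase $c$, let $x$ be the first such vertex. At $x$, insert a closed walk that goes to the center of a ball containing $x$, traverses the component, and returns. Move to this walk every vertex $v\in\Phi_c$ of the class with $D(v)\ge T(x)$, and give $v$ the phase, regret and nominal time of $x$. Shortcut the other vertices of the closed walk. The total inserted length is $O(h^2\sigma_c/\lambda)\le\sigma_c/4$. The vertex $s$ never moves, since $D(s)=0$.

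\emph{Proof of (a).} By Lemma~\ref{lem:phases}(a), a vertex $v$ of final phase $c\ge0$ is reached by time $T(v)-\sigma_c+\sum_{c'\le c}\sigma_{c'}/4\le D(v)-\sigma_c/2$. If $v$ never moved, then $r(v)\le\room(v)$. Suppose it was last moved to $x$. We have $r(x)\ge\sigma_c$ by Lemma~\ref{lem:phases}(a), and $d(x,v)\le\sigma_c/4$. Hence $\room(v)\ge T(x)-d(s,x)-d(x,v)\ge r(x)/2$.

\emph{Proof of (d).} In each leg of the greedy partition used in step $c$, take the interval from the first to the last vertex of $X$. If it were longer than $2\Delta_X$, it would lie in a knot $K$ with $\|K\|>2\Delta_X$. The ball of $K$ would then contain $X$, contrary to $c<c(X)$. For $c=0$ we use the same greedy partition, and all its knots are trivial because $8\sigma_0/\lambda<1$. The first $h_\ell$ legs cover $\Pi_c$, and later removals only shorten the intervals.

\emph{Proof of (e).} Let $c'\ge c$ be the least final phase in $X\setminus\Phi_c$. In step $c'$ the set $X$ lies in one class. Some vertex of this class ends in phase $c'$, so the class has a first vertex $x$ as above. The vertices of $X\cap\Phi_c$ were not moved in this step, so their deadlines are less than $T(x)$. Every vertex of $X\setminus\Phi_c$ ends with nominal time at least $T(x)$, so its deadline is at least $T(x)$.
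\end{proof}

\subsection{Reordering the knots}

Let $K$ be a path from $u$ to $v$, and let $K'$ be another ordering of its vertices. The \emph{overhead} of $K'$ is the length of the walk $u,K',v$ minus $\|K\|$.

\begin{lemma}\label{lem:stages}
There is a subroute $P_3$ of $P_2$, of prize at least $(1-\eps)w(P_2)$, in which each phase is partitioned into $O(h)$ \emph{small legs} with the following property. Suppose each knot $K$ of each small leg is reordered with overhead at most $\eps\|K\|/16$, or is nontrivial and is deleted. Then the result is a route with $\rho(v)\ge\sigma_{\phi(v)}/4$ whenever $\phi(v)\ge0$. Moreover, the knots in $\Phi_c$ have length at most $\sigma_c/32$ each, and their allowed overheads sum to at most $\sigma_c/32$.
\end{lemma}
\begin{proof}
In phase $-1$ use the legs of Lemma~\ref{lem:postpone}(b), whose knots are trivial. In phase $c\ge0$ put $\theta_j=2^j\sigma_c/4$, and let $m=O(\log\lambda)$ be the largest index with $\theta_m\le\sigma_{c+1}/32$.

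For $j=0,\dots,m-1$, stage $j$ consists of the first $\mu$ legs of the greedy $\theta_j$-partition of what is left of the phase. If this does not exhaust the phase, bypass the leg of least prize in the stage. Stage $m$ is the remainder of the phase. By Lemma~\ref{lem:postpone}(b) it splits into at most $h$ legs of total excess at most $2h\sigma_{c+1}/\lambda\le\theta_m$. A vertex $v$ of stage $j$ now has
\[
D(v)-t(v)\ge\sigma_c/2+\sum_{j'<j}\theta_{j'}=\sigma_c/4+\theta_j.
\]

The legs of stage $j$ have total excess at most $\mu\theta_j$. Refine them greedily into small legs of excess at most $\theta_j/16$, which adds at most $16\mu$ legs. By Lemma~\ref{lem:knots}, each knot of the stage has length at most $\theta_j/4$, and the allowed overheads in the stage sum to at most $\theta_j/4$. Summing geometric series gives the last sentence of the lemma. A vertex of stage $j$ is delayed by at most $\sigma_c/32$ in earlier phases, $\theta_j/2$ through overheads in its own phase, and $\theta_j/4$ through its new position in its knot. The total is at most $\theta_j$.
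\end{proof}

From now on, \emph{knot} means a knot of a small leg of $P_3$. We lower the regret of every vertex to the least regret in its knot. The inequality $r\le2\,\room$ persists. Each $\Pi_c$ grows by at most a part of one knot and becomes a union of knots.

The next lemma is a patching argument that does not depend on any decomposition of the metric.

\begin{lemma}\label{lem:blocks}
Fix $0<\eta<1$. Every path $K$ has an ordering $K'$ with overhead at most $\eta\|K\|$ and a laminar family of intervals of $K'$, called \emph{blocks}, with the following property. All singletons are blocks, and for every $y>0$, a set of diameter at most $y$ meets only $O_{\eta,\kappa}(1)$ of the maximal blocks of diameter at most $y$.
\end{lemma}
\begin{proof}
Assume $K$ is nontrivial, and let $\eta'=\eta/120$. Close $K$ with a dummy edge between its ends. We maintain a closed walk divided into \emph{arcs} of two kinds. Initially each edge is a \emph{bridge}, and each vertex is a \emph{bead} of length zero that owns this vertex. A concatenation of beads is a bead that owns all their vertices. Let $\Psi$ be the sum, over all arcs, of the distance between the two ends. Initially $\Psi\le2\|K\|$. For $x=8^i/16$ with $i=0,1,\dots$ and $x\le\|K\|$, perform the following round.
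\begin{enumerate}
\item Every bridge other than the dummy whose original edge has length at most $x$ becomes a bead owning nothing. Concatenate each maximal sequence of beads from left to right, finishing a bead as soon as its ends are at least $x$ apart. Call a bead \emph{short} if its ends are less than $x$ apart. There is at most one short bead per remaining bridge, and $\Psi$ has not increased.
\item Map each point to a nearest point of an $\eta'x$-net. Group the beads by the unordered pair of images of their ends, and call a group \emph{large} if it has at least three beads. Move each end $z$ of a bead in a large group to its image $z'$, by inserting the detour $z,z',z$ and dividing the arcs at $z'$.
\item In each large group take all beads or all but one, whichever number is odd. Concatenate them, alternately forwards and backwards, into one bead with the same two ends. The arcs still form a connected multigraph with even degrees. Rearrange them along an Euler tour.
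\end{enumerate}

We claim that beads have diameter at most $14x$ after round $x$. By induction the old beads enter the round with diameter at most $2x$. So do the converted bridges, which have been extended by at most $\eta'x$ at each end. The three steps raise this bound to $6x$, $7x$ and $14x$. After the round each group has at most two beads. By packing, a set of diameter at most $128x$ then meets $O_{\eta,\kappa}(1)$ beads.

Let $m_x$ be the number of beads in large groups in step 2, and let $M=\sum_xx\,m_x$. Step 2 adds at most $4\eta'xm_x$ to the length and to $\Psi$. Consider a large group of $m$ beads that are not all short. Its ends are at least $x/2$ apart and it loses at least $m/3$ arcs, so $\Psi$ drops by at least $mx/6$. The other large groups together have at most $b_x$ beads, where $b_x$ is the number of bridges, and $\sum_xx\,b_x\le3\|K\|$. Therefore
\[
(M-3\|K\|)/6\le2\|K\|+4\eta'M .
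\]
This gives $M\le30\|K\|$, so the added length is at most $\eta\|K\|$.

Remove the dummy edge, traverse the resulting walk from the first vertex of $K$, and list the vertices in the order of their initial beads. This is $K'$. The blocks are the singletons, the whole of $K'$, and the nonempty sets owned by beads at the end of a round. They are laminar intervals, because beads are never broken. For $1\le y<\|K\|$ the claim follows from the round with $y/128<x\le y/16$. For other $y$ it is trivial.
\end{proof}

\section{Structural Theorem}\label{sec:structure}

\textbf{Overview:} We decompose the vertices of the route, using deadlines whenever Lemma~\ref{lem:postpone}(e) applies and random balls otherwise. When a ball cuts a small dense block, we reorder the block so that it crosses the cut only once. We keep each new cut away from most of the earlier crossings. This prevents crossings from accumulating over the levels.

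Let $P_4$ be obtained from $P_3$ by applying Lemma~\ref{lem:blocks} to every knot, with $\eta=\eps^2/32$.

If an interval is divided into subintervals, the \emph{span} of the division is the sum of their diameters plus the lengths of the edges joining them. It lies between the diameter and the length of the interval. We \emph{mark} blocks from the bottom up. Singletons are marked and have $\spn=0$. For any other block $F$, let $\spn(F)$ be the span of its division into maximal marked proper sub-blocks, and mark $F$ if $\spn(F)>2\Delta_F$. Summing over the marked blocks of a reordered knot $K'$ gives $\sum\spn(F)\le\|K'\|+\sum\Delta_F$. Hence
\begin{equation}\label{eq:marked}
\sum_{F\subseteq K'\text{ marked}}\spn(F)\le2\|K'\|.
\end{equation}
Let $\zeta\in(0,1)$ be a small constant, chosen in the proof of Theorem~\ref{thm:structure}. The \emph{$i$-items} are the maximal marked blocks of diameter at most $\zeta2^i$. They partition $P_4$, and the partition gets finer as $i$ decreases.

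A \emph{random radius of level $i$} is a uniform integer in $[2^i,2^{i+1})$ if $i\ge0$, and is $1/2$ if $i=-1$. A ball \emph{cuts} a set if it contains some but not all of it. Since positive distances are at least $1$, a ball with a fixed center and such a radius satisfies
\begin{equation}\label{eq:cut}
\Pr[\text{the ball cuts }X]\le2\Delta_X/2^i .
\end{equation}
To \emph{sort} a sequence is to put its vertices inside the ball before those outside, keeping the order on each side. A \emph{switch} is a pair of consecutive vertices on different sides.

\begin{lemma}\label{lem:switch}
Let an interval $J$ of $P_4$ be divided into subintervals with span $x$, and let $Y\subseteq V$. In the sequence $J\cap Y$, sort the trace of each subinterval with respect to a ball of random radius of level $i$. The expected number of switches is then at most $6x/2^i$.
\end{lemma}
\begin{proof}
Let $I_1,I_2,\dots$ be the nonempty traces. The number of switches is at most the number of cut sets among the $I_a$ and the $I_a\cup I_{a+1}$. The diameters of these sets sum to at most $3x$. Apply~\eqref{eq:cut}.
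\end{proof}

\subsection{The decomposition}

For each $i$ and each $y\in\calN_i$, draw an independent sequence of random radii of level $i$, called the \emph{candidates} for $(i,y)$. Only the first $N$ will matter.

We maintain a partition of the vertices of $P_4$ into \emph{parts}, together with a current order of these vertices. Initially there is one part and the order is $P_4$.

Suppose a part $X$ has vertices both in and outside $\Phi_c$ for some $c\ge c(X)$. By Lemma~\ref{lem:postpone}(e), a deadline threshold separates these two sets. Replacing $X$ by them is a \emph{deadline split}. A part that admits no such split is \emph{settled}. A settled part $Y$ lies in $\Phi_{c(Y)}$ or in a single phase.

We perform rounds $i=\lambda,\lambda-1,\dots,-1$. At the start of a round all parts are \emph{open}. For each $y\in\calN_i$ in a fixed order, do the following.
\begin{enumerate}
\item Perform deadline splits until all parts are settled. The new parts inherit the status of the old.
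\item For every open part $Y$ with $|Y|\ge2$ and $d(y,Y)\le2^i$, take the first candidate $\varrho$ for $(i,y)$ that is \emph{good} for $Y$, as defined below. Sort the trace on $Y$ of every $i$-item with respect to $B(y,\varrho)$. Replace $Y$ by the closed part $Y\cap B(y,\varrho)$ and the open part $Y\setminus B(y,\varrho)$, discarding an empty one.
\end{enumerate}

The parts form a tree. We call a node $Y$ treated in step 2 a \emph{ball node of level $i$}. At the end of a round every part is closed or a singleton, so a ball node of level $i$ has diameter at most $2^{i+3}$, and the leaves are singletons. By packing, a path from the root has $O(1)$ ball nodes per level. It has at most one deadline split per phase. So the depth is $O(\lambda)$.

The \emph{reference} of a node is its nearest proper ancestor that is a ball node, if there is one. A ball node is the reference of $O(\lambda)$ nodes. The \emph{region} of a node is the subset of $V$ defined by all the balls, complements of balls, and deadline thresholds on its path from the root. The regions of the children of a node are disjoint subsets of its region.

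Two invariants follow by induction. The vertices of a current part appear in the same relative order as in $P_4$. In round $i$, the trace on a part of any block contained in an $i$-item is contiguous in the current order. In particular, sorting moves vertices only within their knots.

A \emph{run} of a set $X$ is a maximal interval of the current order contained in $X$, and $\runs(X)$ is the number of runs. Once a node has been created, later sorting only permutes its vertices within its runs.

\subsection{Bounding the number of runs}

For a ball node $Y$ and $0\le\ell\le k$, let $c_\ell(Y)$ be the largest member of $G_\ell$ below $c(Y)$. Define
\[
\Pi^\ell(Y)=\Pi_{c_\ell(Y)},\quad\alpha_\ell=2^{-\ell}\quad(0\le\ell\le k),\qquad
\Pi^{k+1}(Y)=P_4,\quad\alpha_{k+1}=1/h,\quad h_{k+1}=h .
\]
Then $\sum_{\ell=0}^{k+1}\alpha_\ell h_\ell=O(1)$. If $Z$ is a descendant of $Y$, then $c(Z)\le c(Y)$, so $\Pi^\ell(Z)\subseteq\Pi^\ell(Y)$. Put
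\[
Y^\ell=Y\cap\Pi^\ell(Y),\qquad \wt(Y)=\sum_{\ell=0}^{k+1}\alpha_\ell\,\runs(Y^\ell).
\]

\begin{lemma}\label{lem:cover}
Let $Y$ be a ball node of level $i$, and let $0\le\ell\le k+1$. Then $Y^\ell$ is covered by a family $\calJ_\ell(Y)$ of $O(h_\ell)$ disjoint intervals of $P_4$ that meet $Y$. Each of them is a block or a union of knots, and is divided into $i$-items with span $O(2^i)$.
\end{lemma}
\begin{proof}
We first cover $Y^\ell$ by $O(h_\ell)$ knots and $O(h_\ell)$ disjoint intervals of $P_3$ of length at most $2\Delta_Y$. For $\ell\le k$ this is Lemma~\ref{lem:postpone}(d), with one extra knot for the lowering of the regrets. For $\ell=k+1$, let $c$ be the last phase of $Y$. If $Y$ has earlier phases, then $c<c(Y)$ because $Y$ is settled, and Lemma~\ref{lem:postpone}(d) covers them. In each of the $O(h)$ small legs of phase $c$, Lemma~\ref{lem:knots} puts the vertices of $Y$ in one knot or in one interval of length at most $2\Delta_Y$.

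Shrink each interval to the whole knots it contains. In $P_4$ it has length at most $4\Delta_Y=O(2^i)$, which bounds its span. The rest of $Y^\ell$ lies in $O(h_\ell)$ other knots. In each of these take the maximal blocks of diameter at most $\zeta2^i$ that meet $Y$. There are $O(1)$ of them, by Lemma~\ref{lem:blocks} and packing. Such a block is either an $i$-item, or it is unmarked and its $i$-items are its maximal marked sub-blocks. In both cases the span is at most $2\zeta2^i$.
\end{proof}

We can now define good radii. For a ball node $Y$ of level $i$ and a given radius, let $\beta_\ell$ be the number of switches in the sequence $Y^\ell$ after sorting. The radius is \emph{good} if
\begin{enumerate}
\item[(G1)] $\sum_\ell\alpha_\ell\beta_\ell\le C_1$, and
\item[(G2)] $\sum_\ell\alpha_\ell\,\bigl|\{u: u\text{ starts a run of }Y^\ell\text{ before sorting, and }B(u,2^i/64)\text{ is cut}\}\bigr|\le\wt(Y)/2$.
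\end{enumerate}
Lemmas~\ref{lem:switch} and~\ref{lem:cover} give $\mathbb E[\beta_\ell]=O(h_\ell)$. So for a suitable constant $C_1$, condition (G1) fails with probability at most $1/4$. By~\eqref{eq:cut}, the left side of (G2) has expectation at most $\wt(Y)/16$. Hence at least half of the radii are good. Given the past, the chosen radius is uniform among the good ones. Therefore \eqref{eq:cut} and Lemma~\ref{lem:switch} hold for it with an extra factor $2$.

\begin{lemma}\label{lem:runs}
Every node $X$ with reference $Y$ satisfies $\sum_{\ell=0}^{k+1}\alpha_\ell\,\runs(X\cap Y^\ell)=O(1)$.
\end{lemma}
\begin{proof}
A deadline split passes to a prefix or a suffix of a part, so it does not increase any number of runs. By (G1) the sum is therefore at most $\wt(Y)+C_1$. It suffices to prove $\wt(Z)=O(1)$ for every ball node $Z$, which we do from the root down.

Let $Z$ have level $i$, and let $\widehat Z$ be the union of all intervals in the families $\calJ_\ell(Z)$. It contains $Z$ and has diameter at most $2^{i+i_0}/64$ for a constant $i_0$. For a node $X$ on the path from the root to $Z$, define
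\[
\nu(X)=\sum_\ell\alpha_\ell\sum_{J\in\calJ_\ell(Z)}\runs\bigl(X\cap J\cap\Pi^\ell(Z)\bigr),
\]
evaluated while $X$ is a current part. Then $\wt(Z)\le\nu(Z)$. At the root $\nu=O(1)$, and deadline splits do not increase $\nu$.

Consider a ball node $X$ on the path, its child $X'$ on the path, and a set $I=X\cap J\cap\Pi^\ell(Z)$. This set is an interval of the sequence $X^\ell$. By laminarity, $I$ either lies in the trace of one item or is a union of such traces. In the first case $I\cap X'$ has at most one run after sorting. In the second case its number of runs is at most $\runs(I)$ plus the number of switches in $I$. So (G1) gives $\nu(X')\le\nu(X)+C_1$. If the ball does not cut $\widehat Z$, there are no switches in $I$, and $\nu(X')\le\nu(X)$.

Let $W$ be the lowest ancestor of $Z$ that is a ball node of level at least $i+i_0$ and whose ball cuts $\widehat Z$. Only $O(1)$ steps from $W$ down to $Z$ can increase $\nu$. If $W$ does not exist, the same is true from the root, and we are done. Otherwise, every run of $W\cap J\cap\Pi^\ell(Z)$ but the first begins at a vertex $u\in\widehat Z$ that starts a run of $W^\ell$. The ball about $u$ in condition (G2) for $W$ contains $\widehat Z$, so it is cut. Hence $\nu(W)\le O(1)+\wt(W)/2$, and
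\[
\wt(Z)\le C_2+\wt(W)/2
\]
for a constant $C_2$. By induction $\wt(Z)\le2C_2$.
\end{proof}

\subsection{The structured solution}

For a ball node $Y$, let $c^*(Y)$ be the least $c\ge c(Y)$ with $Y\subseteq\Phi_c$. Since $Y$ is settled, either $c^*(Y)=c(Y)$, or $Y$ lies in phase $c^*(Y)-1$. Let $U$ be the set of Lemma~\ref{lem:near} for the route $P_2$, and let $U_Y=\{u\in U:d(u,Y)\le8\Delta_Y\}$.

\begin{theorem}[structure theorem]\label{thm:structure}
With probability at least $4/5$ over the candidates, there is a route $Q$ of prize $(1-O(\eps))\opt$, obtained from the final order by deleting vertices, such that:
\begin{enumerate}
\item[(S1)] Every subroute of $Q$ is anchored, and $\rho(v)\ge\sigma_{\phi(v)}/4$ whenever $\phi(v)\ge0$.
\item[(S2)] On $Q$ we have $\leg(\Phi_c,\sigma_c)\le2h$ for all $c\ge0$, and $\leg(\Pi_c,\sigma_c)\le2h_\ell$ for all $c\in G_\ell$.
\item[(S3)] A node without a reference has at most one run. A node $X$ with reference $Y$ has $O(h)$ runs, and $\sum_{\ell=0}^k2^{-\ell}\runs(X\cap Y^\ell)=O(1)$.
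\item[(S4)] Summing over ball nodes, $\sum_{Y:c^*(Y)=c}\Delta_Y\le\lambda^4\sigma_c$ for every $c$, and $\sum_Yw(U_Y)\le\lambda^4\opt$.
\item[(S5)] Given the instance and the first $N$ candidates for each $(i,y)$, the region of any node can be computed from $O(L)$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with a counting fact. Let $F$ be a fixed set of diameter $O(2^i)$ within one phase.
\begin{equation}\label{eq:count}
\text{The expected number of ball nodes of level $i$ that meet $F$ is $O(1)$.}
\end{equation}
Indeed, deadline splits never separate vertices of $F$. In a round $i'\ge i$, only $O(1)$ net points act on parts that meet $F$. By~\eqref{eq:cut}, each multiplies the expected number of such parts by at most $1+4\Delta_F/2^{i'}$. The product of these factors is bounded. If $\Delta_F\le2^i$, the constant in~\eqref{eq:count} depends only on $\kappa$.

\emph{The cost of sorting.} Sorting the trace of an item gives the same result as sorting the traces of its marked sub-blocks from the bottom up. Suppose the trace of a marked block $F$ has $m\ge1$ switches when its turn comes. Sorting it replaces $m$ edges inside $F$ and may change its two ends. This raises the overhead of its knot by at most $(m+2)\Delta_F\le3m\Delta_F$, and we charge $3m\Delta_F$ to the knot. By Lemma~\ref{lem:switch}, the expected charge for $F$ at one ball node of level $i$ is at most $36\,\spn(F)\Delta_F/2^i$. Only levels with $\Delta_F\le\zeta2^i$ contribute. By~\eqref{eq:count} and~\eqref{eq:marked}, the expected total charge to a knot $K$ is at most $C_\kappa\zeta\|K\|$, where $C_\kappa\ge1$ depends only on $\kappa$.

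Choose $\zeta=\eps^2/(32C_\kappa)$, and delete the knots whose charge exceeds $\eps\|K\|/32$. Each knot is deleted with probability at most $\eps$, so with probability at least $9/10$ we lose at most $10\eps\,\opt$. The remaining knots have overhead at most $\eps\|K\|/16$, so Lemma~\ref{lem:stages} applies. Applying Lemma~\ref{lem:anchor} to the resulting route gives $Q$ and (S1).

\emph{(S2) and (S3).} Take the legs of Lemma~\ref{lem:postpone}(b). Make each knot that straddles the end of a leg into a separate leg. This at most doubles the number of legs. By Lemma~\ref{lem:stages}, all of them have excess at most $\sigma_c$ after reordering. A node without a reference is a union of consecutive phases. The rest of (S3) is Lemma~\ref{lem:runs}, since deletions do not increase numbers of runs.

\emph{(S4).} If $c^*(Y)=c$, then $Y$ lies in one component of $F_c$. A component of length $x$ is covered by $O(1+x/2^i)$ sets of diameter at most $2^i$, and we split each of them into $O(\lambda)$ phases. A ball node of level $i$ inside the component has diameter at most $\min\{x,2^{i+3}\}$. By~\eqref{eq:count}, these diameters have expected sum $O(\lambda x)$ per level. So the first sum has expectation $O(\lambda^2)\sigma_c$.

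If $Y$ has level $i$ and $u\in U_Y$, then $Y$ meets $B(u,2^{i+6})$. By~\eqref{eq:count}, a fixed $u$ lies in $O(\lambda^2)$ sets $U_Y$ in expectation. By Lemma~\ref{lem:near}, the second sum has expectation $O(\lambda^3)\opt$. Markov's inequality and a union bound over $c$ show that (S4) fails with probability $O(1/\lambda)$.

\emph{(S5).} Given the past, the index of a chosen candidate exceeds $m$ with probability at most $2^{-m}$. An exponential moment bound and a union bound give the following with probability $1-o(1)$: on every path from the root, the indices used in any $6L+4$ consecutive rounds sum to $O(L)$. In particular they are at most $N$. Also, by~\eqref{eq:cut}, with probability $1-o(1)$ no pair $u,v\in V$ is separated by one of the first $N$ candidate balls for any $(i',y)$ with $2^{i'}\ge N^6d(u,v)$.

Let $X$ have a reference of level $i$, and let $x\in X$. The region of $X$ lies in $B(x,2^{i+3})$, and no chosen ball of level at least $i+6L+3$ cuts this ball. So the region is determined by $x$, $i$, two deadlines, and the $O(L)$ balls of lower levels on the path to $X$. Given $x$ and the round, each of these balls is specified by one of $O(1)$ nearby net points, a side, and its index in unary. The total is $O(L)$ bits. The region of a node without a reference is given by two deadlines.
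\end{proof}

\section{An Approximation Scheme for Deadline TSP}\label{sec:dp}

\subsection{The dynamic program}

A \emph{slot} is a tuple $(p,q,b,\tau)$ consisting of two \emph{portals} $p,q\in V$, a \emph{budget} $b$ and a \emph{start time} $\tau$, which may be $\infty$. A \emph{state} consists of a region $Z\subseteq V$ and $O(h)$ slots. A solution of the state has, for each slot, a walk from $p$ to $q$ of length at most $b$. Its value is the prize of those vertices of $Z$ that some walk reaches on time when it is started at the time $\tau$ of its slot.

Below we specify how a string of bits encodes a state. The algorithm lists all states whose encodings have at most
\[
\beta=O(L+\log^3\lambda)
\]
bits, and keeps the best solution found so far for each. For states with one slot it first tries all walks $p,v,q$ with $v\in V$. It then performs $O(\lambda)$ iterations of the following update.

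Take a target state, and one or two other states whose regions are disjoint subsets of the target's region. Try every way to distribute their slots into ordered lists, one list for each slot of the target. For a target slot $(p,q,b,\tau)$ with list $(p_a,q_a,b_a,\tau_a)_{a=1}^m$, define the \emph{offsets} $o_1=d(p,p_1)$ and $o_{a+1}=o_a+b_a+d(q_a,p_{a+1})$. We require
\begin{equation}\label{eq:combine}
o_m+b_m+d(q_m,q)\le b\qquad\text{and}\qquad \tau+o_a\le\tau_a\quad(1\le a\le m).
\end{equation}
If these conditions hold, concatenate the stored walks and shortcut repeated interior vertices. This gives a solution of the target. Its value is at least the sum of the stored values, because the regions are disjoint.

The output is the best walk stored for a state whose only slot has $p=s$ and $\tau=0$. There are $h^{O(h)}$ distributions per update, and all numbers will have polynomially many bits. So the running time is $2^{O(\beta)}$.

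It remains to give each node of the decomposition a state with a short encoding, with one slot per run, so that~\eqref{eq:combine} holds and almost all of $Q$ is on time at the leaves. Assume the conclusions of Theorem~\ref{thm:structure}. The encoding for a node $X$ begins with its region and one vertex $x\in X$, which takes $O(L)$ bits. Let $A$ be a sufficiently large constant.

We write numbers with the help of \emph{floats} $m2^e$, where $m$ and $e$ are integers and $|e|\le N^{O(1)}$. A float is given by self-delimiting codes of $m$ and $e$. Suppose $z$ is known, $\pi>0$ and $|y-z|\le M\pi$. Then we can round $y$ up by at most $\pi$ to $z$ plus a float, using
\begin{equation}\label{eq:float}
O\bigl(\log(2+M)+\log(2+|\log\pi|)\bigr)\text{ bits.}
\end{equation}
A nonzero slack has $|\log\rho(v)|\le N^{O(1)}$. By (S1), $|\log\rho(v)|=O(\lambda)$ when $\phi(v)\ge0$.

\subsection{Three kinds of runs}

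From now on a run is a run in $Q$ of a specified node. The runs of nodes without a reference are called early and exact. Let $R$ be a run of a node $X$ with reference $Y$. Let $u$ be its first vertex and $j_R=\phi(u)$. We call $R$ \emph{deferred} if $r(u)>\sigma_{c(Y)+S}$, and \emph{early} otherwise. An early run is \emph{exact} if $j_R=-1$ or $c^*(Y)-j_R>S$. Otherwise it is \emph{coarse}, and its \emph{width} is $\omega_R=c^*(Y)-j_R\in[1,S]$.

The early runs of a node precede its deferred runs. A run of a descendant that lies inside a deferred run is also deferred. Deferred runs avoid phase $-1$.

\begin{lemma}\label{lem:widths}
Every node has $O(1)$ exact runs, and the widths of its coarse runs sum to $O(S+h)$.
\end{lemma}
\begin{proof}
Suppose an early run has $j_R=-1$ or $c^*(Y)-j_R>S/2^\ell$, where $\ell\le k$. In the second case $c^*(Y)=c(Y)$, since otherwise $c^*(Y)-j_R=1$. We have $c_\ell(Y)\ge\max\{0,c(Y)-S/2^\ell\}$. So in both cases $j_R<c_\ell(Y)$ and $r(u)\le\sigma_{c_\ell(Y)+2S}$, which means $u\in Y^\ell$. Hence there are at most $\runs(X\cap Y^\ell)$ such runs. By (S3), the case $\ell=0$ bounds the number of exact runs, and the widths sum to at most
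\[
\runs(X)+\sum_{\ell=1}^k2^{1-\ell}S\,\runs(X\cap Y^\ell)=O(h+S).\qedhere
\]
\end{proof}

\subsection{Landmarks}

For $0\le j\le\lambda$, $y\in\calN_j$ and each integer $0\le a\le\lceil\log(\mu n^2)\rceil$, take the largest set of the form $\{u\in B(y,2^{j+1}):D(u)\ge T\}$ whose prize is at most $2^a$. We call it a \emph{zone of scale $j$}. From each zone of positive prize the algorithm draws two independent samples. Each consists of $\lambda^A$ independent vertices, chosen with probability proportional to their prizes.

A fixed subset of a zone $Z$ with prize greater than $\lambda^{2-A}w(Z)$ is missed by a sample with probability at most $e^{-\lambda^2}$. So for any $N^{O(1)}$ subsets fixed before sampling, with probability $1-o(1)$,
\begin{equation}\label{eq:sample}
\text{each of them that the sample of its zone $Z$ misses has prize at most }\lambda^{2-A}w(Z).
\end{equation}

Let $Y$ be a ball node and $j(Y)=\lceil\log\Delta_Y\rceil$. Choose $y\in\calN_{j(Y)}$ with $Y\subseteq B(y,2^{j(Y)+1})$. This ball has diameter at most $8\Delta_Y$. Suppose $Y$ has vertices of regret greater than $\sigma_{c(Y)+S}$, and let $v$ be one with the least deadline. Lemma~\ref{lem:postpone}(a) and (c) give
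\[
\room(v)\ge\sigma_{c(Y)+S}/2\ge N^2\Delta_Y/2 .
\]
So the vertices of the ball with deadline at least $D(v)$ all belong to $U_Y$. They lie in a zone $Z_Y$ of scale $j(Y)$ with $w(Z_Y)\le2w(U_Y)$. (If their prize is zero, let $Z_Y$ be this set, with empty samples.) The set $Z_Y$ contains every deferred run of every node with reference $Y$. By (S4),
\begin{equation}\label{eq:zones}
\sum_Yw(Z_Y)\le2\lambda^4\opt .
\end{equation}

A \emph{$Y$-landmark} is a vertex of $Y$ in the first sample of some zone of scale at least $j(Y)$. If a zone of scale $j\ge j(Y)$ meets $Y$, its center is within $2^{j+2}$ of any $x\in Y$. So, given $x$, we can name a $Y$-landmark or a vertex of the second sample of $Z_Y$ with $O(\log\lambda)$ bits.

For each $c\le c_{\max}$, fix a partition of $\Phi_c$ as in (S2). Cutting $Q$ at the ends of all these legs gives $O(\lambda h)$ segments. The \emph{pieces} of a node are the nonempty intersections of its deferred runs with the segments. A node has at most $\lambda^2$ pieces. We now \emph{trim} $Q$, treating the nodes from the root down. From each piece of a node with reference $Y$, delete the vertices before the first and after the last surviving $Y$-landmark. If there is no such landmark, delete the whole piece.

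The value $j(Y)$ does not increase down the tree, so a landmark remains a landmark at the descendants that contain it. In particular, the ends of a trimmed piece are never deleted later. Each piece lies in a piece of the parent or in an early run of the parent. So when its turn comes, what is left of it is an interval, and each end of this interval is an original end or a landmark. The vertices deleted at that moment thus form at most two intervals of the untrimmed $Q$, both missed by the first sample of $Z_Y$. By~\eqref{eq:sample} and~\eqref{eq:zones}, trimming loses prize $O(\lambda^{9-A})\opt\le\eps\,\opt$.

From now on $Q$, $t$ and $\rho$ refer to the trimmed route. We restrict the legs and runs to it and discard the empty ones. We do not merge runs, and each run keeps its kind, its number $j_R$ and its width. Properties (S1) and (S2) still hold, and each run of an internal node is a concatenation of runs of its children.

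Let $R$ be a deferred run with first vertex $u$, and let $v\in R$. The fixed legs of $\Phi_{\phi(v)+1}$ divide $R_{uv}$ into at most $2h$ intervals. Their ends are landmarks, except possibly $v$. Let $J_{R,v}$ be the path through these ends. Then
\begin{equation}\label{eq:jump}
\|R_{uv}\|=\|J_{R,v}\|+x_{R,v},\qquad 0\le x_{R,v}\le2h\sigma_{\phi(v)+1}\le8h\Gamma\rho(v),
\end{equation}
where $x_{R,v}$ is the total excess of these intervals. If $v$ is a landmark or belongs to the second sample of $Z_Y$, then $J_{R,v}$ can be written with $O(\log^2\lambda)$ bits.

\subsection{Portals and budgets}

Let $R$ be a run from $u$ to $v$, and let $Y$ be the reference of its node, if any. Define its \emph{tolerance} by
\[
e_R=\begin{cases}
N^{-A}\rho(v)&\text{if $R$ is exact,}\\
\lambda^{-A}\Gamma^{-\omega_R}(\Delta_Y+\|R\|)&\text{if $R$ is coarse,}\\
N^{-A}\rho(v)+\lambda^{-A}x_{R,v}&\text{if $R$ is deferred.}
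\end{cases}
\]

\begin{lemma}\label{lem:tolerance}
For every $z\in Q$, the tolerances of all runs that end at or before $z$ and of all coarse runs that contain $z$ sum to at most $\rho(z)/100$.
\end{lemma}
\begin{proof}
The runs at one depth of the tree are disjoint, so there are $O(n\lambda)$ runs in total. The terms $N^{-A}\rho(v)$ therefore sum to $O(N^{2-A})\rho(z)$. If $\phi(z)=-1$ there are no other terms.

For the deferred runs that end in phase $j$, the numbers $x_{R,v}$ sum to at most $2h\sigma_{j+1}$ per depth. They contribute $O(h\Gamma\lambda^{1-A})\sigma_j$.

Now consider the coarse runs with $c^*(Y)=c$. Such a run has length at most $4h\Delta_Y$ plus the total excess of its intersections with the legs of $\Phi_c$. These excesses sum to at most $2h\sigma_c$ per depth. Each $Y$ accounts for $O(\lambda h)$ runs. So (S4) gives $\sum(\Delta_Y+\|R\|)\le\lambda^6\sigma_c$. Since $\Gamma^{-\omega_R}\sigma_c=\sigma_{j_R}$, summing over $c$ shows that the coarse runs with $j_R=j$ contribute $O(\lambda^{7-A})\sigma_j$.

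Sum over $j\le\phi(z)$, use $\sigma_{\phi(z)}\le4\rho(z)$, and take $A$ large.
\end{proof}

The portals $p_R,q_R$ of an exact or deferred run are $u$ and $v$ themselves. They take $O(L)$ and $O(\log\lambda)$ bits respectively. For a coarse run, let $\pi=\lambda^{-A}\Gamma^{-\omega_R}\Delta_Y$. Its portals are the points nearest to $u$ and $v$ in $\calN_{\max\{-1,\lfloor\log\pi\rfloor\}}$. They are within $\pi\le e_R$ of $u$ and $v$, and within $2\Delta_Y$ of $x$. By packing they take $O(\omega_R\log\Gamma)$ bits.

We choose the budgets from the leaves up. At a leaf $\{v\}$, let $\hat b_R=d(p_R,v)+d(v,q_R)$. Elsewhere, let $\hat b_R$ be the left side of the first inequality in~\eqref{eq:combine}, for the list of the children's runs inside $R$. We round $\hat b_R$ up to a budget $b_R$ that satisfies
\begin{equation}\label{eq:budget}
b_R-\|R\|\le(1+\lambda^{-A})(\hat b_R-\|R\|)+e_R .
\end{equation}
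By induction and the triangle inequality, $\hat b_R\ge d(p_R,u)+\|R\|+d(v,q_R)$. The triangle inequality also gives
\[
\hat b_R-\|R\|\le2e_R+\sum_{R'}(b_{R'}-\|R'\|+2e_{R'}),
\]
where $R'$ ranges over the children's runs inside $R$. As the depth is $O(\lambda)$, it follows that
\begin{equation}\label{eq:error}
b_R-\|R\|+2e_R\le10\sum_{R'\preceq R}e_{R'},
\end{equation}
where $R'\preceq R$ means that $R'$ is $R$ or a run of a descendant lying inside $R$. We use~\eqref{eq:float} to meet~\eqref{eq:budget} with few bits.
\begin{itemize}
\item For an exact run, the same induction and Lemma~\ref{lem:tolerance} show that $\hat b_R$ is within $\rho(v)$ of $t(v)-t(u)$. By (S1) it is within $O(\rho(v))$ of a difference of two anchors. Rounding it up by at most $e_R$ takes $O(L)$ bits. If $\rho(v)=0$, it equals this difference.
\item For a coarse run, round up with relative error at most $\lambda^{-A}\Gamma^{-\omega_R}$. Since $\hat b_R$ is $0$ or lies in $[1,2^{O(\lambda)}]$, this takes $O(\omega_R\log\Gamma)$ bits.
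\item For a deferred run, write down $J_{R,v}$ and round up by at most $\lambda^{-A}(\hat b_R-\|J_{R,v}\|)+N^{-A}\rho(v)$. This takes $O(\log^2\lambda)$ bits.
\end{itemize}

\subsection{Start times}

All offsets are now fixed. For a run $R$ with first vertex $u$, let $\bar\tau_R$ be the sum of the offsets along the chain of runs from the root down to $R$. It consists of the budgets of disjoint runs that cover the part of $Q$ before $u$, together with distances between portals. By~\eqref{eq:error} and Lemma~\ref{lem:tolerance},
\begin{equation}\label{eq:start}
t(u)-\rho(u)/4\le\bar\tau_R\le\bar\tau_R+d(p_R,u)\le t(u)+\rho(u)/4 .
\end{equation}
We choose start times $\tau_R=\bar\tau_R+z_R$ from the root down, and call $z_R$ the \emph{delay}. At the root $\tau=z=0$. The second condition in~\eqref{eq:combine} says exactly that the delay of a run is at least the delay of its parent run. So we start from the parent's delay and round up.

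\textbf{Early runs.} We round up by at most $\lambda^{-A}\rho(u)$. All runs above an early run are early, and the depth is $O(\lambda)$. So $z_R\le\rho(u)/4$ and $|\tau_R-t(u)|\le\rho(u)$.

\begin{lemma}\label{lem:early}
The start times of the early runs of a node can be chosen in this way with $O(L+\log^2\lambda)$ bits in total.
\end{lemma}
\begin{proof}
By (S1), any one of them can be written with $O(L)$ bits relative to an anchor. This settles nodes without a reference. Otherwise let $Y$ be the reference and $c=c^*(Y)$. Let $u_1,u_2,\dots$ be the first vertices of the early runs, and let $\gamma_a=t(u_a)-t(u_{a-1})$.

For $\ell\le k$, let $c'$ be the least member of $G_\ell$ with $c'\ge c$. Before trimming, every early run started in $\Pi_{c'}$. So all the $u_a$, except possibly the last, lie in $\Pi_{c'}$. If $u_{a-1}$ and $u_a$ lie in one leg of $\Pi_{c'}$ from (S2), then $\gamma_a\le\Delta_Y+\sigma_{c'}\le2\sigma_{c'}$. Hence
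\begin{equation}\label{eq:gaps}
\bigl|\{a:\gamma_a>2\sigma_{c+S/2^\ell}\}\bigr|\le2h_\ell+1 .
\end{equation}

Use anchors for the first run, for the exact runs, and for the runs with $\gamma_a>2\sigma_{c+S}$. There are $O(1)$ of these. Write every other start time relative to the preceding one. The two differ by at most $\gamma_a+2\rho(u_a)$, and $\rho(u_a)\ge\sigma_c\Gamma^{-\omega_R}/4$. By~\eqref{eq:float} this takes $O(\omega_R\log\Gamma+\log(2+\gamma_a/\sigma_c))$ bits. By Lemma~\ref{lem:widths} and~\eqref{eq:gaps}, the total is
\[
O(L)+O(\log\Gamma)\Bigl(S+h+\sum_{\ell=1}^kh_\ell\,2^{-\ell}S\Bigr)=O(L+\log^2\lambda).\qedhere
\]
\end{proof}

\textbf{Deferred runs.} Here the rounding may be much larger than the slack, and we give up a few vertices. For a vertex $v$ of a deferred run $R$, define the window
\[
W_v=\bigl[D(v)-t(v)-\tfrac34\rho(v),\ D(v)-t(v)-\tfrac14\rho(v)\bigr].
\]
Let $\pi_v$ be the largest power of two that is at most $\lambda^{-A}\rho(v)$. The \emph{ticks} of $v$ in $R$ are the numbers $z\in W_v$ for which
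\[
\bar\tau_R+z-\bigl(D(v)-\|J_{R,v}\|\bigr)
\]
is an integer multiple of $\pi_v$. By~\eqref{eq:jump} and~\eqref{eq:start}, this expression has absolute value at most $\lambda^{O(1)}\rho(v)$. So if $v$ is in the second sample of $Z_Y$ and $z$ is one of its ticks, then $\bar\tau_R+z$ can be written with $O(\log^2\lambda)$ bits.

Let $\hat z$ be the delay of the parent run. Among the ticks of those vertices of $R$ that lie in the second sample of $Z_Y$, let $z_R$ be the least one that is at least $\hat z$. If there is none, let $z_R=\infty$. Call $v\in R$ \emph{harmed at $R$} if one of its ticks in $R$ lies in $[\hat z,z_R)$.

The ticks do not depend on the second samples, and there are $N^{O(1)}$ of them. So each harmed set belongs to a family of $N^{O(1)}$ sets fixed before these samples are drawn. By construction it is missed by the second sample of $Z_Y$. By~\eqref{eq:sample} and~\eqref{eq:zones}, all harmed vertices together have prize at most $\eps\,\opt$.

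\begin{lemma}\label{lem:ontime}
If $v\in Q$ is never harmed, then the slot of its leaf satisfies $\tau+d(p,v)\le D(v)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:start}, it suffices to show that the final delay is at most $D(v)-t(v)-\rho(v)/4$. Follow the chain of runs containing $v$. After its early runs the delay is at most $\rho(v)/4\le D(v)-t(v)-\tfrac34\rho(v)$. If the chain has no deferred run we are done. Otherwise the delay has not yet passed the left end of $W_v$. At each deferred run it skips no tick of $v$, so it crosses at most $\pi_v$ of the window. The window has length $\rho(v)/2>0$, and $O(\lambda)$ such steps cannot cross it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm draws the candidates and the samples and runs the dynamic program. Decoding a state uses only the instance, the nets and these random choices. Theorem~\ref{thm:structure} and both uses of~\eqref{eq:sample} succeed together with probability at least $4/5-o(1)\ge3/4$.

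In that case, each node that still has a run has been given a state. Its region takes $O(L)$ bits. Its early slots take $O(L+\log^2\lambda)$ bits, by Lemmas~\ref{lem:widths} and~\ref{lem:early}. Its $O(h)$ deferred slots take $O(\log^3\lambda)$ bits. So the algorithm lists all these states. They satisfy~\eqref{eq:combine}, and by Lemma~\ref{lem:ontime} the leaf of each unharmed vertex collects that vertex. By induction up the tree, the root state receives value at least $(1-O(\eps))\opt$. Its only slot has $p=s$ and $\tau=0$. Rescaling $\eps$ gives the approximation guarantee. The running time is
\[
2^{O(L+\log^3\lambda)}=N^{O(1)}\cdot2^{O((\log\log\Delta)^3)} .
\]

For the second bound, treat every run as exact and omit the landmarks. Lemma~\ref{lem:tolerance} and the bounds on the budgets and delays still hold. Each of the $O(h)$ slots of a state is now written with anchors, using $O(L)$ bits. So $\beta=O(L\log\lambda)$ suffices, and the running time is $N^{O(\log\lambda)}\le N^{O(\log N)}$.
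\end{proof}

\begin{thebibliography}{99}

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45(5), 1998.

\bibitem{BBCM} N.~Bansal, A.~Blum, S.~Chawla and A.~Meyerson. Approximation algorithms for deadline-TSP and vehicle routing with time-windows. \emph{STOC}, 2004.

\bibitem{BGK} Y.~Bartal, L.-A.~Gottlieb and R.~Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. \emph{SIAM J. Comput.} 45(4), 2016.

\bibitem{Blum} A.~Blum, S.~Chawla, D.~Karger, T.~Lane, A.~Meyerson and M.~Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM J. Comput.} 37(2), 2007.

\bibitem{CH} K.~Chen and S.~Har-Peled. The Euclidean orienteering problem revisited. \emph{SIAM J. Comput.} 38(1), 2008.

\bibitem{CFS} V.~Cohen-Addad, A.~E.~Feldmann and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM} 68(6), 2021.

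\bibitem{FL} B.~Farbstein and A.~Levin. Deadline TSP. \emph{Theoret. Comput. Sci.} 771, 2019.

\bibitem{FS} Z.~Friggstad and C.~Swamy. Constant-factor approximation to deadline TSP and related problems in (almost) quasi-polytime. \emph{ICALP}, 2021.

\bibitem{RS} K.~Ren and M.~R.~Salavatipour. Approximation schemes for orienteering and deadline TSP in doubling metrics. \emph{APPROX/RANDOM}, 2025. arXiv:2405.00818.

\bibitem{Sitters} R.~Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. \emph{SODA}, 2014.

\bibitem{Talwar} K.~Talwar. Bypassing the embedding: algorithms for low dimensional metrics. \emph{STOC}, 2004.

\bibitem{ZX} J.~Zhao and M.~Xiao. Directed $k$-tour, $k$-stroll, and orienteering: constant-factor approximations and the effect of time windows. arXiv:2612.20885, 2026.

\end{thebibliography}

\end{document}
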